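\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Leb}{\operatorname{Leb}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Testing the maximal rank of the volatility process\\ with jumps and noise: the minimax rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how small an additional Brownian factor can be and still be detected from $n$ high frequency observations of an It\^o semimartingale with jumps. The null hypothesis is that the spot covariance matrix has rank at most $r\ge1$ at all times. For noisy observations and jumps of activity index $\beta<2$, the minimax separation rate is $n^{-1/2}$ if $\beta\le 1/2$, $n^{-(2-\beta)/3}$ if $1/2\le\beta\le1$, and $n^{-(2-\beta)/(2+\beta)}$ if $\beta\ge1$. Without noise the rates are $n^{-3/2}$, $n^{-(2-\beta)}$ and $n^{-(2-\beta)/\beta}$. The middle regime comes from an interaction between jumps and moving eigenspaces, and it shows that jumps of finite variation can slow down rank detection. All rates are attained by an explicit test whose guarantees do not depend on the dimension.
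\end{abstract}

\section{Introduction}

The rank of the spot covariance matrix $c_t=\sigma_t\sigma_t^\star$ of a $d$-dimensional It\^o semimartingale $X$ tells us how many Brownian motions are needed to drive it. In finance this is the number of diffusive risk factors. It has to be inferred from prices that are recorded at discrete times, contain jumps and carry microstructure noise. The usual model is
\begin{equation}\label{model}
Y_{i/n}=X_{i/n}+\ep_i,\quad i=0,\dots,n,\qquad dX_t=b_t\,dt+\sigma_t\,dW_t+dJ_t,
\end{equation}
where $J$ collects the jumps. We test whether $\rank(c_t)\le r$ throughout the unit interval, and we ask how large the next factor must be before it can be detected.

For continuous $X$ the problem goes back to Jacod, Lejay and Talay \cite{JLT}. Jacod and Podolskij \cite{JP} obtained a test by comparing determinants of randomly perturbed increments at two frequencies. Fissler and Podolskij \cite{FP}, whose paper is our starting point, treated noisy observations by pre-averaging. The tests in \cite{JP,FP} are analysed under fixed alternatives. Rei\ss{} and Winkelmann \cite{RW23,RW26} introduced local alternatives and found optimal rates over smoothness classes for $c$. For smoothness $1/2$ and a spectral gap, their rates are $n^{-1}$ without noise and $n^{-1/3}$ with noise, the latter for alternatives on a short time interval. Steck \cite{S26} added an adapted drift to the model of \cite{RW23}.

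All these tests require continuous paths. For processes with jumps, the tests we know of concern $r=0$, that is, the presence of any Brownian motion at all \cite{AJ,CM,KLJ}. The case $r\ge1$ has an additional difficulty. The directions in which the volatility vanishes are unknown and move with time. Increments in those directions are of smaller order than ordinary increments, so jumps far below the usual truncation levels matter.

This paper solves the rank testing problem with jumps at the level of minimax rates. If the jumps have activity index at most $\beta$, the smallest detectable variance of an additional factor is of the order $\rho_n$ given by
\begin{equation}\label{rates}
\begin{array}{l|ccc}
 & 0\le\beta\le\frac12 & \frac12\le\beta\le1 & 1\le\beta<2\\[2pt] \hline
\text{with noise}\rule{0pt}{14pt} & n^{-1/2} & n^{-(2-\beta)/3} & n^{-(2-\beta)/(2+\beta)}\\[2pt]
\text{without noise} & n^{-3/2} & n^{-(2-\beta)} & n^{-(2-\beta)/\beta}
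\end{array}
\end{equation}
The upper and lower bounds agree up to constants. The volatility may be stochastic, may jump and may be correlated with the price. The noise law is unknown, no spectral gap is needed under the null hypothesis, and the constants do not depend on $d$.

The middle column is the main new phenomenon. For the integrated volatility of a discretely observed process, jumps of finite variation do not affect the optimal rate \cite{JR}. For the rank they do as soon as $\beta>1/2$. The rotation of the eigenspaces conceals small jumps, and the concealed jumps can imitate a Brownian factor. The first column improves on the rates of \cite{RW23,RW26}. There is no contradiction, because we use the semimartingale structure of $\sigma$ and consider alternatives that persist over time.

Our noise assumption allows the latent price to react to earlier recorded prices. If the noise is Gaussian and independent of $X$, as in \cite{FP}, we show that the exponents in \eqref{rates} are unchanged. In that submodel a logarithmic gap between our bounds remains for $\beta>1/2$.

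The test takes the comparison of two time scales and a sign symmetry from \cite{JP}, and for $\beta<1$ the window of order $n^{2/3}$ from \cite{FP}. We replace the squared determinant by a bounded function of a Gram determinant. Bounded transforms are a familiar protection against jumps \cite{JT,Bull}. Here they create two problems. Matching a few moments across the two scales is no longer enough, and the statistic is no longer obviously increasing in the signal. We solve the first by a subsampling scheme that matches the whole local law, and the second by a comparison inequality. For the main lower bound we construct a jump process that reproduces the Kalman filter of a model with one more Brownian motion. This is in the spirit of mimicking theorems \cite{Gy} and of jump martingales with Gaussian marginals \cite{HK}. For independent noise we adapt the Fourier construction of Jacod and Rei\ss{} \cite{JR}.

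Section \ref{sec2} states the assumptions and the testing problem. The test is constructed in Section \ref{sec3}, the main results are given in Section \ref{sec4}, and Section \ref{sec5} contains the proofs.

\section{The setting and main assumptions}\label{sec2}

We write $|\cdot|$ for the Euclidean norm of vectors, matrices and tensors. Fix $\beta\in[0,2)$ and $L>0$, and put
\[
\bar\beta=\beta\vee1,\qquad \gamma=\tfrac12\wedge(1-\beta)^+ .
\]
On a filtered probability space $(\Omega,\F,(\F_t)_{t\in[0,1]},\PP)$ consider the $\R^d$-valued process
\[
X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s+J'_t+J''_t .
\]
Here $W$ is a Brownian motion of arbitrary dimension $q$, $J'$ is a purely discontinuous martingale, and $J''$ is the sum of its jumps. The jump measures of $J'$ and $J''$ have compensators $F'_t(dx)dt$ and $F''_t(dx)dt$.

\medskip\noindent\textbf{Assumption (J):} If $\beta\le1$, then $J'=0$. For every $t$,
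\[
\E\Big[\int|x|^\beta F'_t(dx)+\int\big(|x|^{\beta\wedge1}\wedge1\big)F''_t(dx)\Big]\le L .
\]

This covers the standard condition $\int(|x|^\beta\wedge1)F_t(dx)\le L$ on the jump compensator of $X$. For $\beta\le1$ all jumps go into $J''$, and for $\beta>1$ the compensated jumps of size at most one form $J'$. Note that we bound the activity only in the mean.

\medskip\noindent\textbf{Assumption (V):} The drift $b$ is progressively measurable, $\sigma$ is adapted and c\`adl\`ag, and $|b_t|,|\sigma_t|\le L$. If $\beta<1$, there is a progressively measurable $\R^{d\times q\times q}$-valued process $v$ with $|v_t|\le L$ such that, for $0\le t<t+s\le1$,
\[
\E|b_{t+s}-b_t|\le Ls^{\gamma},\qquad
\E\sup_{u\le s}\big|\sigma_{t+u}-\sigma_t-v_t(W_{t+u}-W_t)\big|\le Ls^{1/2+\gamma}.
\]
If $\beta\ge1$, we only require $\E\sup_{u\le s}|\sigma_{t+u}-\sigma_t|\le Ls^{1/\beta-1/2}$.

\medskip
In \cite{JP,FP} it is assumed that $b$, $\sigma$ and the diffusion coefficient $v$ of $\sigma$ are continuous It\^o semimartingales. With bounded coefficients this implies (V) for every $\beta$. Assumption (V) also admits jumps in all three processes, and for $\beta>1$ it admits rough volatility.

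\medskip\noindent\textbf{Assumption (E):} The errors $\ep_i$ are i.i.d., centred and independent of $W$, with $\E|\ep_i|^3\le L$ and unknown covariance matrix $\Sigma$. Each $\ep_i$ is $\F_{i/n}$-measurable. For every $t$, the pair $\big((W_{t+u}-W_t)_{u\ge0},(\ep_i)_{i>nt}\big)$ is independent of $\F_t$.

\medskip
Thus the errors are unpredictable, but $X$ may respond to past errors. Noise independent of $(X,b,\sigma,v,W)$ is a special case. The \emph{noisy experiment} consists of all models satisfying (J), (V) and (E). The \emph{noise-free experiment} consists of those with $\ep_i=0$.

We now formulate the hypotheses. Fix $r\in\{0,\dots,d-1\}$ and put $m=r+1$. Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $c_t$, and define
\[
R=\sup_{t\in[0,1)}\rank(c_t),\qquad \pi_t=\sum_{i_1<\dots<i_m}\lambda_{i_1}\cdots\lambda_{i_m}.
\]
The quantity $\pi_t$ is the sum of the principal minors of $c_t$ of order $m$, which is used in \cite{JLT} to characterise the rank. It vanishes exactly when $\rank(c_t)\le r$, and
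\[
\lambda_1\cdots\lambda_r\sum_{j>r}\lambda_j\;\le\;\pi_t\;\le\;L^{2r}\sum_{j>r}\lambda_j .
\]
So when $\lambda_r$ is bounded away from zero, $\pi_t$ is comparable to the variance left unexplained by $r$ factors. Since $c$ is random, the hypotheses are events. For a fixed $\delta\in(0,1)$ they are
\[
\Omega_0=\{R\le r\},\qquad \Omega_1(\rho)=\big\{\Leb\{t\in[0,1]:\pi_t\ge\rho\}\ge\delta\big\}.
\]
The risk of a test $\varphi$ based on $(Y_{i/n})_{i\le n}$ is
\[
\mathcal R_n(\varphi,\rho)=\sup\PP\big(\{\varphi=1\}\cap\Omega_0\big)+\sup\PP\big(\{\varphi=0\}\cap\Omega_1(\rho)\big),
\]
where both suprema run over all models in the experiment under consideration.

\section{Pre-averaging and Gram determinants}\label{sec3}

\subsection{Pre-averaging at two scales}

In the noisy experiment let $k=8\lceil n^{2/(2+\bar\beta)}\rceil$ and $h=k/n$. In the noise-free experiment let $h=1/n$. In both cases put $\tau=h^{1/\bar\beta-1/2}$. Then
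\begin{equation}\label{orders}
\rho_n\asymp\tau^2h^\gamma,\qquad\text{and in the noisy case}\quad k\asymp h^{-2/\bar\beta},\quad (nh^2)^{-1}\asymp\tau^2 .
\end{equation}
We use $N=\lfloor1/(2mh)\rfloor$ blocks, which start at the times $t_i=2mhi$, $i=0,\dots,N-1$. For each scale $\kappa\in\{1,2\}$ set $\ell=\kappa h$. Block $i$ contains the $m$ windows $(s_j,s_j+\ell]$ with $s_j=t_i+(j-1)\ell$, $j=1,\dots,m$.

In the noise-free experiment we use the increments $\overline Y^\kappa_{i,j}=\ell^{-1/2}(Y_{s_j+\ell}-Y_{s_j})$. In the noisy experiment we pre-average as in \cite{JLMPV}, but at the coarser scale we keep only every eighth observation. With $\Delta=\kappa^3/n$ and $k_\kappa=\ell/(2\Delta)$, which is an integer, we set
\[
\overline Y^\kappa_{i,j}=\frac1{2k_\kappa\sqrt\ell}\sum_{l=1}^{k_\kappa}\big(Y_{s_j+(k_\kappa+l)\Delta}-Y_{s_j+l\Delta}\big).
\]
We define $\overline X^\kappa_{i,j}$ and $\overline\ep^\kappa_{i,j}$ in the same way. In both experiments
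\[
\overline X^\kappa_{i,j}=\ell^{-1/2}\int_{s_j}^{s_j+\ell}g^n\Big(\frac{s-s_j}{\ell}\Big)dX_s .
\]
Without noise, $g^n=g\equiv1$. With noise, $g^n$ is a step function within distance $4/k$ of $g(x)=x\wedge(1-x)$. The purpose of the subsampling is the identity
\begin{equation}\label{match}
\operatorname{Cov}\big(\ell^{-1/2}\,\overline\ep^\kappa_{i,j}\big)=\frac{\Delta}{\ell^3}\,\Sigma=\frac{\Sigma}{nh^3},
\end{equation}
whose right side does not depend on $\kappa$.

\subsection{The test statistic}

For $x=(x_1,\dots,x_m)\in(\R^d)^m$, and for $y$ in any Euclidean space, define
\[
G(x)=\frac{x_1\wedge\dots\wedge x_m}{\prod_{j=1}^m(1+|x_j|^2)^{1/2}},\qquad
f(y)=1-\frac1{1+\log(1+|y|^2)} .
\]
The exterior product $x_1\wedge\dots\wedge x_m$ is the vector of all $m\times m$ minors of the matrix with columns $x_j$. Its squared norm is the Gram determinant $\det(x_j^\star x_{j'})_{j,j'\le m}$, so only an $m\times m$ determinant has to be computed. Given tuning constants $K\ge1$ and $z>0$, put
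\[
\xi_i^\kappa=f\Big(\frac{G(\overline Y^\kappa_{i,1},\dots,\overline Y^\kappa_{i,m})}{K\sqrt\kappa\,\tau}\Big),\qquad
T_n=\frac1N\sum_{i=0}^{N-1}\big(\xi_i^1-\xi_i^2\,1_{\{\beta<1\}}\big).
\]
Our test is
\[
\varphi_n=1_{\{T_n>zh^\gamma\}} .
\]

\begin{rem}
The following informal argument explains \eqref{rates}. Under the null hypothesis, the rotation of the eigenspaces moves $X$ by an amount of order $h$ in a null direction during a window of length $h$. The averaged noise has the same order when $h\asymp n^{-1/3}$. These effects have the same normalised law at both scales and cancel in $T_n$, whereas an extra factor of variance $\rho$ leaves a signal of order $\rho/h$. The sampling error is $h^{1/2}$, which gives $\rho\asymp h^{3/2}$. Jumps smaller than $h$ are hidden by the rotation and can carry a variance $h^{2-\beta}$ per unit of time. This dominates once $\beta>1/2$. For $\beta>1$ the jumps move $X$ by $h^{1/\beta}$, which exceeds the effect of the rotation, and then a single scale suffices.
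\end{rem}

\section{Main results}\label{sec4}

Throughout this section $\alpha,\delta\in(0,1)$ are fixed and $\rho_n$ is given by \eqref{rates}.

\subsection{Performance of the test}

\begin{theo}\label{upper}
Let $0\le r<d$. There are constants $K,z,C^*,n_0$, depending only on $(r,\beta,L,\alpha,\delta)$, such that in each of the two experiments
\[
\mathcal R_n(\varphi_n,C^*\rho_n)\le\alpha\qquad\text{for all }n\ge n_0 .
\]
\end{theo}

Since the constants do not depend on $d$, the dimension may grow arbitrarily with $n$. For a large panel it is natural to impose the assumptions on $Y/\sqrt d$.

The tuning constants in Theorem \ref{upper} depend on $L$. This dependence can be removed at the cost of an arbitrarily slowly growing factor.

\begin{cor}\label{cor}
Let $K=K_n\to\infty$ with $K_n\le\log n$. Take $z=K_n$ if $\beta<1$ and $z=K_n^{-1/2}$ if $\beta\ge1$.
\begin{itemize}
\item[(i)] For every $L$ and $\delta$ we have $\mathcal R_n(\varphi_n,K_n^4\rho_n)\to0$.
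\item[(ii)] Let $\widehat R_n$ be the smallest $r<d$ for which the test accepts, and let $\widehat R_n=d$ if there is none. If $X$ does not depend on $n$, then $\PP(\widehat R_n=R)\to1$.
\end{itemize}
\end{cor}

\subsection{Optimality}

\begin{theo}\label{lower}
Let $1\le r<d$. There are constants $c_*>0$ and $n_0$, depending only on $(r,\beta,L,\alpha)$, such that in each of the two experiments every test $\varphi$ satisfies
\[
\mathcal R_n(\varphi,c_*\rho_n)\ge1-\alpha\qquad\text{for all }n\ge n_0 .
\]
\end{theo}

Theorems \ref{upper} and \ref{lower} together show that $\rho_n$ is the minimax separation rate. The models used for the lower bound have no drift and Gaussian errors, and their volatility is a smooth function of a Brownian motion. The rates are therefore unchanged if (V) is replaced by the stronger assumption of \cite{JP,FP} with bounded coefficients.

For $\beta\le1/2$ these models have no jumps and the noise is independent of $X$. For $\beta>1/2$ the jumps in the noisy experiment react to past observations. The next result shows that the exponents do not depend on this feature.

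\begin{theo}\label{exog}
Let $1\le r<d$ and $1/2<\beta<2$. Restrict the noisy experiment to models in which the errors are Gaussian and independent of $X$ and its coefficients. There are $c_*>0$ and $n_0$ such that every test $\varphi$ satisfies
\[
\mathcal R_n\big(\varphi,\,c_*\rho_n(\log n)^{\beta/2-1}\big)\ge1-\alpha\qquad\text{for all }n\ge n_0 .
\]
\end{theo}

\begin{rem}
We do not determine the exact logarithmic factor in the setting of Theorem \ref{exog}, and we make no attempt to optimise constants. Some restriction on the jump activity is indispensable. For $\beta=2$, the construction in Subsection \ref{sec5.5} makes the hypotheses indistinguishable for a fixed $\rho>0$ and all $n$.
\end{rem}

\section{Proofs}\label{sec5}

Subsection \ref{sec5.1} contains the comparison inequality behind the power of the test. In Subsection \ref{sec5.2} we expand the statistic, and in Subsection \ref{sec5.3} we prove the upper bounds. Subsection \ref{sec5.4} introduces the models for the lower bounds, which are proved in Subsections \ref{sec5.5} and \ref{sec5.6}.

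The letter $C$ denotes a constant that may change from line to line. In the proofs of the upper bounds it depends only on $(r,\beta,L)$, and in particular not on $K$, $d$ or $q$. We use the Burkholder--Davis--Gundy (BDG) inequality $\E\sup_t|M_t|^p\le C_p\E[M]_1^{p/2}$, $p\ge1$, for local martingales with $M_0=0$ and values in a Hilbert space. Its constant depends only on $p$; see \cite{MR}.

\subsection{A comparison inequality}\label{sec5.1}

The function $f$ is even, takes values in $[0,1)$ and increases with $|y|$. The map $G$ is bounded and satisfies $G(-x)=(-1)^mG(x)$. Viewed as multilinear forms, the derivatives of $f$ and $G$ of order at most three are bounded independently of the dimension. For $G$ this follows from $|y_1\wedge\dots\wedge y_m|\le\prod_j|y_j|$.

\begin{lem}\label{det}
Let $\Gamma$ be a covariance matrix with trace at most $L^2$, and let $\pi$ be the sum of its principal minors of order $m$. Let $A_1,\dots,A_m$ be independent $\mathcal N(0,\Gamma\int_0^1g^2)$ vectors. If $\pi=0$, then $G(A)=0$ almost surely. Otherwise $U=G(A)/\sqrt\pi$ satisfies $\E[|U|^4+|U|^{-1/2}]\le C$.
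\end{lem}

\begin{proof}
Diagonalise $\Gamma$, with eigenvalues $\lambda_i$. By the Cauchy--Binet formula,
\[
|A_1\wedge\dots\wedge A_m|^2=\Big(\int_0^1g^2\Big)^m\sum_{\#S=m}\Big(\prod_{i\in S}\lambda_i\Big)\det(\zeta_S)^2,
\]
where each $\zeta_S$ is an $m\times m$ matrix with independent standard normal entries. The weights $\prod_{i\in S}\lambda_i$ add up to $\pi$, which settles the case $\pi=0$.

The variable $|\det\zeta_S|$ is distributed as a product of independent chi variables, so it has finite moments of orders $4$ and $-3/4$. By Jensen's inequality for $x^2$ and $x^{-3/8}$, the same moments of $|A_1\wedge\dots\wedge A_m|/\sqrt\pi$ are at most $C$. The denominator in $G(A)$ is at least one and has bounded moments of all orders. H\"older's inequality completes the proof.
\end{proof}

For $a\ge0$ define $w(a)=(a^2\wedge1)/\log^2(e+a)$.

\begin{lem}\label{compare}
Let $U,V$ be random vectors with $\E[|U|^4+|U|^{-1/2}+|V|^4]\le C_0$. Suppose that $(U,V)$ has the same law as $(-U,V)$ or as $(U,-V)$. There are $K_0,C_1$, depending only on $C_0$, such that for all $K\ge K_0$ and $a\ge0$,
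\[
\E f\big(aU+V/K\big)-\E f\big(aU/\sqrt2+V/K\big)\ge w(a)/C_1 .
\]
\end{lem}

\begin{proof}
Here constants depend only on $C_0$. For every $y$,
\[
f(y)-f(y/\sqrt2)\ge\frac{\log(1+|y|^2)-\log(1+|y|^2/2)}{(1+\log(1+|y|^2))^2}\ge w(|y|)/C .
\]
By Markov's inequality, $C^{-1}\le|U|\le C$ with probability at least $1/2$. On this event $w(a|U|)\ge w(a)/C$. Hence
\begin{equation}\label{gain}
\E f(aU)-\E f(aU/\sqrt2)\ge w(a)/C .
\end{equation}

Put $u(a)=\E f(aU+V/K)-\E f(aU)$ for $a\in\R$ and $K\ge1$. It suffices to show that
\begin{equation}\label{loss}
|u(a)-u(a/\sqrt2)|\le Cw(a)/K,\qquad a\ge0,
\end{equation}
because for large $K$ this is at most half of the right side of \eqref{gain}.

The symmetry assumption and the evenness of $f$ make $u$ even, so $u'(0)=0$. The bound on the third derivative of $f$ gives $|u''|\le C\,\E[|U|^2|V|]/K\le C/K$. This proves \eqref{loss} for $a\le1$.

For $a\ge1$ we use $|\nabla f(y)|\le4/(1+|y|)$, together with $1+|y|\le(1+|y+sy'|)(1+|y'|)$ for $s\in[0,1]$. These give $|f(y+y')-f(y)|\le4|y'|(1+|y'|)/(1+|y|)$. By the Cauchy--Schwarz inequality, for every $a>0$,
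\[
|u(a)|\le\frac4K\,\E\big[|V|(1+|V|)(a|U|)^{-1/4}\big]\le\frac CK\,a^{-1/4}.
\]
Since $a^{-1/4}\le Cw(a)$ for $a\ge1$, we obtain \eqref{loss}.
\end{proof}

\subsection{Expansion of the test statistic}\label{sec5.2}

\begin{prop}\label{expand}
There is $K_0=K_0(r,\beta,L)$ such that for $K\ge K_0$ the following holds. There are $\F_{t_i}$-measurable variables $D_i\ge0$, with $D_i=0$ on $\{\pi_{t_i}=0\}$, whose average $\overline D=N^{-1}\sum_iD_i$ satisfies:
\begin{itemize}
\item[(i)] if $\beta<1$, then $\E|T_n-\overline D|\le Ch^\gamma$, and $D_i\ge w\big(\sqrt{\pi_{t_i}}/(K\tau)\big)/C$;
\item[(ii)] if $\beta\ge1$, then $\E|T_n-\overline D|\le C(K^{-1}+\sqrt h)$, and $D_i\ge1/C$ on $\{\pi_{t_i}\ge K^2\tau^2\}$.
\end{itemize}
\end{prop}

\begin{proof}
The variables $\xi_i^\kappa$ are bounded and $\F_{t_{i+1}}$-measurable. By orthogonality of martingale differences, replacing each of them by $\E[\xi^\kappa_i|\F_{t_i}]$ changes $T_n$ by at most $C\sqrt h$ in $L^1$. It remains to approximate these conditional expectations.

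Fix $i$ and $\kappa$, write $t=t_i$, and drop these indices. The process $\widetilde W_u=\ell^{-1/2}(W_{t+\ell u}-W_t)$ is a standard Brownian motion independent of $\F_t$. Put
\[
g_j(u)=g(u-j+1)1_{(j-1,j]}(u),\qquad A_j=\sigma_t\int g_j(u)\,d\widetilde W_u .
\]
Given $\F_t$, the vector $A=(A_1,\dots,A_m)$ is as in Lemma \ref{det} with $\Gamma=c_t$. In the drift and Brownian parts of $\overline X_j$ we may replace $g^n$ by $g$. This costs at most $C/k\le Ch$ in $L^1$ in the noisy case, and nothing in the noise-free case.

\smallskip\noindent\emph{(i)} Here $\sqrt\kappa\,\tau=\sqrt\ell$. Define
\[
B_j=b_t\int g_j(u)\,du+\int g_j(u)\,(v_t\widetilde W_u)\,d\widetilde W_u,\qquad \mathcal E_j=\ell^{-1/2}\,\overline\ep_j ,
\]
and write $\overline Y=A+\sqrt\ell\,(B+\mathcal E)+Q$. Apart from the error just mentioned, $Q_j$ consists of three terms:
\begin{itemize}
\item the contribution of $b_s-b_t$, whose $L^1$ norm is at most $Ch^{1/2+\gamma}$ by (V);
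\item the contribution of $\sigma_s-\sigma_t-v_t(W_s-W_t)$, which obeys the same bound by (V) and the BDG inequality with $p=1$;
\item the contribution $\overline{J''}_j$ of the jumps.
\end{itemize}
For the last term we use the subadditivity of $x\mapsto x\wedge1$ and the inequality $(|x|/h)\wedge1\le h^{-\beta}(|x|^\beta\wedge1)$. By (J),
\[
\E\Big[\frac{|\overline{J''}_j|}{\sqrt h}\wedge1\Big]\le\E\sum_{s_j<s\le s_j+\ell}\Big(\frac{|\Delta J''_s|}{h}\wedge1\Big)\le Ch^{1-\beta}.
\]
Altogether $\E[(|Q|/\sqrt h)\wedge1]\le Ch^\gamma$.

Next, $\E|B+\mathcal E|^2\le C$ by \eqref{orders} and \eqref{match}. Since $f$ is bounded and Lipschitz and $G$ has two bounded derivatives, Taylor's formula yields
\begin{equation}\label{taylor}
\E\Big|\xi-f\Big(\frac{G(A)}{K\sqrt\ell}+\frac{DG(A)(B+\mathcal E)}K\Big)\Big|
\le C\,\E\Big[\frac{|Q|}{\sqrt h}\wedge1\Big]+C\sqrt h\le Ch^\gamma .
\end{equation}

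In the noisy case, (E) shows that $\mathcal E$ is independent of $\F_t$ and $\widetilde W$ jointly. It is a sum of at most $Ck$ independent centred terms, each with third absolute moment at most $Ck^{-3/2}$. As a function of $\mathcal E$, the expression $f(\cdots)$ in \eqref{taylor} has a bounded third derivative. We replace the terms one at a time by independent Gaussian vectors with the same covariances. This changes the $\F_t$-conditional expectation by at most $Ck^{-1/2}\le Ch$. Call the resulting Gaussian vector $\mathcal E^*$, and put $\mathcal E^*=0$ in the noise-free case.

By Brownian scaling and \eqref{match}, the $\F_t$-conditional law of $(A,B,\mathcal E^*)$ is the same for $\kappa=1$ and $\kappa=2$. With $V=DG(A)(B+\mathcal E^*)$, define
\[
D_i=\E\Big[f\Big(\frac{G(A)}{K\sqrt h}+\frac VK\Big)-f\Big(\frac{G(A)}{K\sqrt{2h}}+\frac VK\Big)\,\Big|\,\F_t\Big].
\]
We have shown that $\E\big|\E[\xi_i^1-\xi_i^2|\F_t]-D_i\big|\le Ch^\gamma$.

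If $\pi_t=0$, then $G(A)=0$ and hence $D_i=0$. Otherwise put $U=G(A)/\sqrt{\pi_t}$. Changing the sign of $\widetilde W$ turns $A$ into $-A$ and leaves $B$ and $\mathcal E^*$ unchanged. It therefore turns $(U,V)$ into $((-1)^mU,(-1)^{m-1}V)$. Moreover, $\E[|V|^4|\F_t]\le C$. Lemmas \ref{det} and \ref{compare}, applied conditionally on $\F_t$ with $a=\sqrt{\pi_t}/(K\sqrt h)$, give the lower bound on $D_i$.

\smallskip\noindent\emph{(ii)} Now $\kappa=1$, and we write $\overline Y=A+Q'+\overline{J''}$. The parts of $Q'$ have the following $L^1$ bounds. The drift contributes $C\sqrt h\le C\tau$. The variation of $\sigma$ contributes $C\tau$ by (V) and the BDG inequality. The noise contributes $C(nh^2)^{-1/2}\le C\tau$ by \eqref{orders}. For $\beta>1$, the BDG inequality with $p=\beta$ and the subadditivity of $x^{\beta/2}$ give
\[
\E|\overline{J'}_j|\le Ch^{-1/2}\Big(\E\sum_{s_j<s\le s_j+h}|\Delta J'_s|^\beta\Big)^{1/\beta}\le C\tau .
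\]
Thus $\E|Q'|\le C\tau$. Arguing as in (i), we also have
\[
\E\Big[\frac{|\overline{J''}|}{K\tau}\wedge1\Big]\le Ch\Big(\frac1{Kh^{1/\beta}}+1\Big)\le C(K^{-1}+h).
\]
So $D_i=\E[f(G(A)/(K\tau))|\F_t]$ approximates $\E[\xi_i^1|\F_t]$ within $C(K^{-1}+h)$ in $L^1$. It vanishes if $\pi_t=0$. If $\pi_t\ge K^2\tau^2$, then $D_i\ge\E[f(U)|\F_t]\ge1/C$ by Lemma \ref{det} and Markov's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{upper} and Corollary \ref{cor}}\label{sec5.3}

We first pass from Lebesgue measure to the grid $(t_i)$. This needs an argument, because for $\beta<1$ the variation of $\sqrt{\pi_t}$ over one block can be much larger than $\sqrt{\rho_n}$.

\begin{lem}\label{grid}
Let $\delta_n$ be the fraction of indices $i\in\{0,\dots,N-1\}$ with $\pi_{t_i}\ge\rho/4$. If $4mh\le\delta/8$, then
\[
\PP\big(\Omega_1(\rho)\cap\{\delta_n<\delta/4\}\big)\le\frac C\delta\Big(\sqrt h+\frac{\tau h^\gamma}{\sqrt\rho}\Big).
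\]
\end{lem}

\begin{proof}
Let $\Pi(\sigma)$ be the vector of all $m\times m$ minors of $\sigma$, so that $|\Pi(\sigma_t)|^2=\pi_t$. The map $\Pi$ is a homogeneous polynomial of degree $m$ with $|\Pi(\sigma)|\le|\sigma|^m$. By polarisation, its first two derivatives are bounded by $C$ on $\{|\sigma|\le L\}$.

For $t\in(0,t_{N-1}]$ let $t'$ be the first grid point with $t'\ge t$. Write
\[
\Pi(\sigma_{t'})=\Pi(\sigma_t)+M_t+Q_t,
\]
where $M_t=D\Pi(\sigma_t)\big(v_t(W_{t'}-W_t)\big)$ if $\beta<1$, and $M_t=0$ otherwise. Then $\E|Q_t|\le C\tau h^\gamma$. For $\beta\ge1$ this is immediate from (V). For $\beta<1$ it follows from Taylor's formula, because (V) and the boundedness of $\sigma$ give $\E|\sigma_{t'}-\sigma_t|^2\le Ch^{1/2+\gamma}$.

Let $\iota_t$ equal $1$, $1/2$ or $0$ according as $\langle\Pi(\sigma_t),M_t\rangle$ is positive, zero or negative. By symmetry, $\E[\iota_t|\F_t]=1/2$. Put $\mathcal T=\{t\in(0,t_{N-1}]:\pi_t\ge\rho\}$. If $t\in\mathcal T$, $\iota_t>0$ and $|Q_t|\le\sqrt\rho/2$, then $\pi_{t'}\ge\rho/4$. Each grid point equals $t'$ for a set of $t$ of length at most $2mh\le1/N$. Therefore
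\[
\delta_n\ge\frac12\Leb(\mathcal T)-\Big|\int_{\mathcal T}\big(\iota_t-\tfrac12\big)dt\Big|-\frac2{\sqrt\rho}\int_0^{t_{N-1}}|Q_t|\,dt .
\]
The contributions of different blocks to the middle integral are martingale differences bounded by $Ch$. Its $L^1$ norm is thus at most $C\sqrt h$. On $\Omega_1(\rho)$ we have $\Leb(\mathcal T)\ge7\delta/8$, and Markov's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
On $\Omega_0$ we have $\overline D=0$. If $\overline D\ge2zh^\gamma$, the test can accept only when $|T_n-\overline D|\ge zh^\gamma$. Suppose that the parameters are chosen so that
\begin{equation}\label{enough}
\delta_n\ge\delta/4\quad\Longrightarrow\quad\overline D\ge2zh^\gamma .
\end{equation}
Then Markov's inequality and Lemma \ref{grid} give, for large $n$,
\begin{equation}\label{risk}
\mathcal R_n(\varphi_n,\rho)\le\frac{2\sup\E|T_n-\overline D|}{zh^\gamma}+\frac C\delta\Big(\sqrt h+\frac{\tau h^\gamma}{\sqrt\rho}\Big).
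\end{equation}

Let $\beta<1$ and $\rho=Mh^{1+\gamma}$ with $M\ge1$. Since $\pi_t\le C$, Proposition \ref{expand}(i) shows that on $\{\delta_n\ge\delta/4\}$,
\begin{equation}\label{signal}
\overline D\ge\frac\delta C\min\Big(\frac{Mh^\gamma}{K^2},\frac1{\log^2n}\Big).
\end{equation}
Take $K=K_0$. Choose $z$ so large that the first term in \eqref{risk} is at most $\alpha/2$. Then choose $M$ so large that \eqref{enough} holds for all large $n$. The second term in \eqref{risk} is of order $h^{\gamma/2}$ and tends to zero.

Let $\beta\ge1$, so that $\gamma=0$, and let $\rho\ge4K^2\tau^2$. By Proposition \ref{expand}(ii), \eqref{enough} holds whenever $z\le\delta/C$ for a suitable $C$. For $z=\delta/C$ the right side of \eqref{risk} is at most $C(K^{-1}+\sqrt h)/\delta$. This is below $\alpha$ when $K$ is a large constant and $n$ is large. In both cases \eqref{orders} completes the proof.
\end{proof}

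\begin{proof}[Proof of Corollary \ref{cor}]
Let $\rho=K_n^4\rho_n$. For large $n$, condition \eqref{enough} follows from \eqref{signal} if $\beta<1$, and from $z\to0$ if $\beta\ge1$. The right side of \eqref{risk} tends to zero in both cases, which proves (i).

Since $\sigma$ is right-continuous, the events $\Omega_1(\rho)$ increase to $\{R>r\}$ as $\rho$ and $\delta$ decrease to zero. By (i), the test for each $r<d$ therefore decides correctly between $R\le r$ and $R>r$ with probability tending to one. This proves (ii).
\end{proof}

\subsection{The models for the lower bounds}\label{sec5.4}

From now on constants may also depend on $\alpha$. Put $\eta=1$ in the noisy experiment and $\eta=0$ in the noise-free one. Put $\vartheta=\sqrt\alpha/2$ if $\beta<1$ and $\vartheta=0$ if $\beta\ge1$. Take independent standard Brownian motions $W^1,\dots,W^r,B,B'$ and an independent standard normal variable $\zeta$. Let $X^j=W^j$ for $j\le r$, let $X^j=0$ for $j>m$, and let
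\begin{equation}\label{lowmodel}
X^m_t=\zeta+\vartheta\int_0^tB'_s\,dW^1_s+M_t .
\end{equation}
The errors in the first $m$ coordinates are independent $\mathcal N(0,\eta)$ variables, and the others vanish.

Under $\PP_0$ the process $M$ will be a martingale with finitely many jumps that is constant between them. Under $\PP_1$ it will be $\sqrt\rho\,B$ plus a process of this kind, possibly zero. Hence $R=r$ under $\PP_0$, and $\pi_t=\rho$ for all $t$ under $\PP_1$. We assign the jumps to $J'$ if $\beta>1$ and to $J''$ otherwise.

To simplify the notation, write $W=W^1$, $Y=(Y^m_{l/n})_{0\le l\le n}$ and $\Delta_iM=M_{i/n}-M_{(i-1)/n}$. Write $\eta\ep_l$ for the errors in $Y$, with $\ep_l$ standard normal. The other observed coordinates are generated from $W$ and independent variables in the same way under both hypotheses. We claim that it suffices to arrange that
\begin{itemize}
\item[(a)] the laws of $(W,Y)$ under $\PP_0$ and $\PP_1$ are within total variation distance $\alpha/2$;
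\item[(b)] the jump compensator satisfies $\sup_t\E\int|x|^\beta F_t(dx)\le C$ under both hypotheses.
\end{itemize}

Indeed, let $\Theta$ be a bounded smooth function with bounded derivatives which is the identity on $[-1,1]$. Replace $\vartheta B'_s$ in \eqref{lowmodel} by $\Theta(\vartheta B'_s)$, and leave $M$ as it is. By Doob's inequality this changes the data with probability at most $\vartheta^2\le\alpha/4$ under each hypothesis. By It\^o's formula and (b), the modified models satisfy our assumptions with some constant $C$ in place of $L$. Multiplying $X$ and the errors by a small constant $a$ reduces this constant to $L$ and replaces $\rho$ by $a^{2m}\rho$. The two laws of the data are then within distance $\alpha$, so $\mathcal R_n(\varphi,a^{2m}\rho)\ge1-\alpha$ for every test.

\medskip
The next lemma quantifies how much the rotation can conceal. Let $\beta<1$. Integration by parts gives $\int_0^tB'_s\,dW_s=\int_0^t(W_t-W_u)\,dB'_u$. Given $W$, we regard $\Xi=(\zeta,dB',(\ep_l))$ as a standard Gaussian process indexed by the Hilbert space $\R\oplus L^2[0,1]\oplus\R^{n+1}$. Put $u_i=(i-\frac12)/n$ for $i=1,\dots,n$.

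\begin{lem}\label{shift}
Let $\beta<1$. There are elements $\ba_1,\dots,\ba_n$ of this Hilbert space, with $\ba_i$ depending only on $(W_t)_{t\le u_i}$, such that:
\begin{itemize}
\item[(i)] With $W$ and $M$ held fixed, shifting $\Xi$ by $\ba_i$ adds one to $X^m_t$ for $t\ge u_i$ and to $Y_l$ for $l\ge i$. It leaves $B'_{u_i}$ and $Y_0,\dots,Y_{i-1}$ unchanged.
\item[(ii)] $\E|\ba_i|^4\le Ch^{-4}$, and $\langle\ba_i,\ba_j\rangle=0$ whenever $|i-j|\ge nh$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $u_i\ge h/2$. Let $I=(u_i-h/2,u_i]$, let $W_I$ be the mean of $W$ over $I$, and put
\[
S=\int_I(W_u-W_I)^2du,\qquad \phi(u)=-\frac{W_u-W_I}{\vartheta S}\,1_I(u),\qquad \psi(t)=\vartheta\int_0^t(W_t-W_u)\phi(u)\,du .
\]
Shifting $dB'$ by $\phi$ changes $X^m_t$ by $\psi(t)$. Since $\int\phi=0$, it does not change $B'_{u_i}$. We have $\psi(t)=0$ for $t\le u_i-h/2$ and $\psi(t)=1$ for $t\ge u_i$. So (i) holds for
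\[
\ba_i=\big(0,\ \phi,\ (-\psi(l/n)1_{\{l<i\}})_l\big).
\]
In the noise-free case the third component is zero, because $u_i-h/2=(i-1)/n$.

We have $\|\phi\|_{L^2}^2=1/(\vartheta^2S)$. On $I$, the Cauchy--Schwarz inequality gives
\[
|\psi|\le(h/S)^{1/2}\sup_{t,u\in I}|W_t-W_u| .
\]
By scaling and the Karhunen--Lo\`eve expansion, $4S/h^2$ has the law of $\sum_{j\ge1}\zeta_j^2/(\pi j)^2$ with independent standard normal $\zeta_j$. This variable has negative moments of all orders. Hence $h\|\phi\|_{L^2}$ and $\sup|\psi|$ have bounded moments of all orders. In the noisy case, the third component of $\ba_i$ has at most $nh\le Ch^{-2}$ nonzero entries. This proves the moment bound.

The case $u_i<h/2$ occurs only with noise. There we take $\ba_i=(1,0,(-1_{\{l<i\}})_l)$, which satisfies (i) and $|\ba_i|^2\le1+nh\le Ch^{-2}$. Finally, $\ba_i$ and $\ba_j$ have disjoint supports if $|i-j|\ge nh$.
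\end{proof}

By part (i), given $W$ there is a linear map $\mathcal A$ such that
\begin{equation}\label{linear}
Y=\mathcal A\Big(\Xi+\sum_{i=1}^n\Delta_iM\,\ba_i\Big).
\end{equation}
Only the projection of $\Xi$ on a finite-dimensional subspace containing the $\ba_i$ is involved. We may therefore treat $\Xi$ as a standard Gaussian vector.

\subsection{Proof of Theorem \ref{lower}}\label{sec5.5}

\noindent\textbf{The case $\beta\le1/2$.} Take $M=0$ under $\PP_0$ and $M=\sqrt\rho\,B$ under $\PP_1$. Given $W$, the argument of $\mathcal A$ in \eqref{linear} has law $\mathcal N(0,I)$ under $\PP_0$. Under $\PP_1$ it has law $\mathcal N(0,I+H)$, where $H=(\rho/n)\sum_i\ba_i\ba_i^\star$. The Kullback--Leibler divergence of the second law from the first is
\[
\tfrac12\big(\operatorname{tr}H-\log\det(I+H)\big)\le\tfrac14\operatorname{tr}H^2
=\frac{\rho^2}{4n^2}\sum_{i,j}\langle\ba_i,\ba_j\rangle^2\le\frac{\rho^2h}{2n}\sum_i|\ba_i|^4 ,
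\]
where the last step uses the orthogonality in Lemma \ref{shift}(ii). The expectation of the right side is at most $C\rho^2h^{-3}$. By Pinsker's inequality, (a) holds when $\rho$ is a small multiple of $h^{3/2}\asymp\rho_n$. Condition (b) is trivial.

\medskip\noindent\textbf{The case $\beta>1/2$.} We will make the two laws of $(W,Y)$ identical. The tool is a coupling that increases a Gaussian variance by means of a rare jump.

\begin{lem}\label{couple}
For $s\ge0$ and $\varsigma>0$ there is a Markov kernel, measurable in $(s,\varsigma)$, which turns $Z\sim\mathcal N(0,s^2)$ into $Z'\sim\mathcal N(0,s^2+\varsigma)$ in such a way that
\[
\E[Z'|Z]=Z,\qquad \E|Z'-Z|^\beta\le C\min\big(\varsigma s^{\beta-2},\varsigma^{\beta/2}\big).
\]
\end{lem}

\begin{proof}
The case $s=0$ is trivial. Otherwise let $p_0,p_1$ be the two Gaussian densities. The set $\{p_0>p_1\}$ is an interval $(-a,a)$. Put $Z'=Z$ with probability $1\wedge(p_1(Z)/p_0(Z))$. In the remaining case we have $|Z|<a$. We then draw an independent variable $S$ with density proportional to $(p_1-p_0)1_{[a,\infty)}$, and put $Z'=\pm S$ with probabilities $(1\pm Z/S)/2$.

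Clearly $\E[Z'|Z]=Z$. On the event of a move, $Z$ is symmetric and independent of $S$, so the sign of $Z'$ is uniform given $S$. Thus $Z'$ has subdensity $(p_1-p_0)^+$ on this event, and density $p_1$ overall. On the same event $|Z'-Z|\le2|Z'|$. Differentiating the Gaussian density with respect to its variance, we get
\[
\E|Z'-Z|^\beta\le2^\beta\int|x|^\beta|p_1(x)-p_0(x)|\,dx\le C\int_{s^2}^{s^2+\varsigma}u^{\beta/2-1}du ,
\]
which implies the claim.
\end{proof}

Let $\rho=\rho_n$, and let $M=\sqrt\rho\,B$ under $\PP_1$. Under either hypothesis define
\[
Z_i=\zeta+\vartheta\int_0^{u_i}B'_s\,dW_s+M_{(i-1)/n},\qquad
\mathcal C_i=\big((W_t)_{t\le u_i},\ \vartheta B'_{u_i},\ Y_0,\dots,Y_{i-1}\big).
\]
Under $\PP_1$, the conditional law of $Z_i$ given $\mathcal C_i$ is $\mathcal N(\mu_i,s_i^2)$ for certain functions $\mu_i,s_i$ of $\mathcal C_i$. The conditional law of $Z_i+\Delta_iM$ is then $\mathcal N(\mu_i,s_i^2+\rho/n)$.

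We construct $M$ under $\PP_0$ recursively, using the same functions $\mu_i,s_i$. Apply the kernel of Lemma \ref{couple}, with $s=s_i(\mathcal C_i)$ and $\varsigma=\rho/n$, to $Z_i-\mu_i(\mathcal C_i)$. Let $\Delta_iM$ be the resulting displacement. The process $M$ makes this move at an independent time $\theta_i$, uniform on $(u_i,i/n]$, and is otherwise constant. In the filtration, $\theta_i$ and $\Delta_iM$ are revealed at time $\theta_i$, and $\ep_l$ is revealed at time $l/n$. Then $M$ is a martingale and (E) holds.

We claim that $(\mathcal C_i,Z_i)$ has the same law under $\PP_0$ and $\PP_1$. This is clear for $i=1$. If it holds for $i$, then by Lemma \ref{couple} it also holds for $(\mathcal C_i,Z_i+\Delta_iM)$. The pair $(\mathcal C_{i+1},Z_{i+1})$ is a function of $(\mathcal C_i,Z_i+\Delta_iM)$, of $\ep_i$, and of the increments of $(W,B')$ after $u_i$. The last two are independent of the first, and the function is the same under both hypotheses. This proves the claim by induction. The same step for $i=n$ shows that $(W,Y)$ has the same law under $\PP_0$ and $\PP_1$, which gives (a).

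It remains to check (b). For $t\in(u_i,i/n)$, the measure $F_t$ equals $1_{\{t\le\theta_i\}}(i/n-t)^{-1}$ times the $\F_{u_i}$-conditional law of $\Delta_iM$, restricted to $x\ne0$. Outside these intervals $F_t=0$. Since $\PP_0(\theta_i\ge t)=2n(i/n-t)$, we obtain
\begin{equation}\label{cost}
\E\int|x|^\beta F_t(dx)=2n\,\E|\Delta_iM|^\beta\le C\min\big(\rho\,\E s_i^{\beta-2},\ n(\rho/n)^{\beta/2}\big).
\end{equation}
There are three cases.

\emph{Let $\beta<1$.} Under $\PP_1$ and given $(W_t)_{t\le u_i}$, the residual $Z_i-\mu_i$ is a linear functional of $(\Xi,dB)$ with norm $s_i$. By Lemma \ref{shift}(i), the shift by $\ba_i$ increases $Z_i$ by one and leaves $\mathcal C_i$ unchanged. The Cauchy--Schwarz inequality therefore gives $s_i|\ba_i|\ge1$. By Lemma \ref{shift}(ii), \eqref{cost} is at most $C\rho h^{\beta-2}\le C$.

\emph{Let $\beta\ge1$, with noise.} Now $\vartheta=0$. With $\varsigma=\rho/n\le1$, the Kalman recursion reads
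\[
s_1^2=\frac12,\qquad s_{i+1}^2=\frac{s_i^2+\varsigma}{1+s_i^2+\varsigma}.
\]
The right side is increasing in $s_i^2$, and it is at least $\sqrt\varsigma/2$ when $s_i^2=\sqrt\varsigma/2$. Hence $s_i^2\ge\sqrt\varsigma/2$ for all $i$. So \eqref{cost} is at most $C\rho^{(2+\beta)/4}n^{(2-\beta)/4}=C$.

\emph{Let $\beta\ge1$, without noise.} Here $\rho/n=n^{-2/\beta}$, and the second bound in \eqref{cost} is constant.

This proves (b) and completes the proof of Theorem \ref{lower}. \qed

\subsection{Proof of Theorem \ref{exog}}\label{sec5.6}

Fix an even smooth function $\chi$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$. We use the Fourier transform $\widehat p(u)=\int e^{\mathrm iux}p(x)\,dx$.

\begin{lem}\label{hide}
Let $\Xi$ be a standard Gaussian vector, let $\ba\ne0$ be a fixed vector, and let $A\ge1$. Let $Z_0,Z_1$ be real random variables, independent of $\Xi$, whose characteristic functions agree on $[-A|\ba|,A|\ba|]$. Then the laws of $\Xi+Z_0\ba$ and $\Xi+Z_1\ba$ are within total variation distance $Ce^{-A^2/10}$.
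\end{lem}

\begin{proof}
Only the component of $\Xi$ along $\ba$ matters. Let $p$ be the standard normal density, and let $\mu$ be the difference of the laws of $|\ba|Z_0$ and $|\ba|Z_1$. Then $\widehat\mu=0$ on $[-A,A]$. Define $p_A$ by $\widehat p_A(u)=e^{-u^2/2}(1-\chi(2u/A))$. Comparing Fourier transforms gives $\mu*p=\mu*p_A$. By the Cauchy--Schwarz inequality and Plancherel's identity,
\[
\|\mu*p\|_{L^1}\le2\|p_A\|_{L^1}\le C\big(\|\widehat p_A\|_{L^2}+\|\widehat p_A{}'\|_{L^2}\big)\le Ce^{-A^2/10},
\]
because $\widehat p_A$ vanishes on $[-A/2,A/2]$.
\end{proof}

Following the idea of \cite{JR}, we use two jump measures whose difference acts like a Brownian motion at low frequencies. Let $\nu$ be the real even Schwartz function with $\widehat\nu(u)=-u^2\chi(u)/2$. For $\Lambda>0$ put $\nu_\Lambda(x)=\Lambda^3\nu(\Lambda x)$. Then
\begin{equation}\label{levy}
\int(e^{\mathrm iux}-1)\nu_\Lambda(x)\,dx=-\frac{u^2}2\quad\text{for }|u|\le\Lambda,\qquad
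\int|x|^\beta|\nu_\Lambda(x)|\,dx=C\Lambda^{2-\beta}.
\end{equation}
Put $A=\sqrt{20\log n}$ and $\rho=\rho_n(\log n)^{\beta/2-1}$.

\medskip\noindent\textbf{The case $\beta<1$.} Let $\Lambda_i=A|\ba_i|$, which is known at time $u_i$. Given $W$, let $M$ have independent Poisson jumps on the intervals $(u_i,i/n]$, independent of $\Xi$ and $B$. Their intensity is $2\rho\,\nu_{\Lambda_i}^+(x)\,dx\,dt$ under $\PP_0$ and $2\rho\,\nu_{\Lambda_i}^-(x)\,dx\,dt$ under $\PP_1$, where $\pm$ denote the positive and negative parts. Under $\PP_1$, the process $M$ also contains $\sqrt\rho\,B$. The jump measures are symmetric, so $M$ is a martingale, and the errors are independent of $X$.

Given $W$, the increments $\Delta_iM$ are independent. By \eqref{levy}, the characteristic functions of $\Delta_iM$ under $\PP_0$ and $\PP_1$ agree on $[-\Lambda_i,\Lambda_i]$. In \eqref{linear} we exchange the laws of these increments one at a time, conditioning on all the others. By Lemma \ref{hide}, each exchange costs at most $Cn^{-2}$ in total variation. So (a) holds for large $n$. Condition (b) follows from \eqref{levy} and Lemma \ref{shift}(ii), since
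\[
\rho\,\E\Lambda_i^{2-\beta}\le C\rho(\log n)^{1-\beta/2}h^{\beta-2}\le C .
\]

\medskip\noindent\textbf{The case $\beta\ge1$.} Now $\vartheta=0$, and additional jumps take over the role of the rotation. Under both hypotheses we add to $X^m$, in each cell $((j-1)h,jh]$, a jump $h^{1/\beta}\zeta_j$ at a time $\theta_j$. The $\zeta_j$ are standard normal, the $\theta_j$ are uniform on their cells, and all are independent of each other and of the rest of the model. These jumps form a martingale. As in \eqref{cost}, they contribute $h^{-1}\E|h^{1/\beta}\zeta_j|^\beta=C$ to (b).

Condition on the times $\theta_j$, and put $\Xi=(\zeta,(\zeta_j),(\ep_l))$. If $i/n$ lies in cell $j$, let $\ba_i$ have the entry $h^{-1/\beta}$ at $\zeta_j$, the entries $1_{\{l\ge i\}}-1_{\{l/n\ge\theta_j\}}$ at the $\ep_l$, and zeros elsewhere. Then \eqref{linear} holds again. By \eqref{orders},
\[
|\ba_i|^2\le h^{-2/\beta}+k\le C_2^2\,h^{-2/\beta}
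\]
for a constant $C_2$. Define $M$ as in the previous case, with the deterministic choice $\Lambda_i=C_2Ah^{-1/\beta}$. The exchange argument gives (a). Condition (b) holds because
\[
\rho\,\Lambda_i^{2-\beta}\le C\rho(\log n)^{1-\beta/2}h^{1-2/\beta}\le C .
\]
This completes the proof. \qed

\end{document}
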